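\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}

\title{Carmichael Numbers in Arithmetic Progressions to Large Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Larsen determined which arithmetic progressions contain Carmichael numbers, and showed that each of them contains at least $x^{1/168-o(1)}$ up to $x$. We raise the exponent to $1-O((\log\log\log x)^4/\log\log x)$, and we allow the modulus to be a power of $x$. If $m/\phi(m)\le(\log\log x)^{1/3}$, then every reduced class modulo $m\le x^{1/2-\epsilon}$, and almost every reduced class modulo $m\le x^{1-\epsilon}$, contains $x^{1-o(1)}/m$ Carmichael numbers up to $x$. We also find the sharp exponent for classes which are not reduced. With no condition on $m$, we prove that a progression which contains a Carmichael number contains one of size $m^{O(1)}$.
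\end{abstract}

\section{Introduction}
A composite number $n$ is a \emph{Carmichael number} if $a^n\equiv a\pmod n$ for all integers $a$. Korselt observed that this happens exactly when $n$ is square-free and $p-1\mid n-1$ for each prime $p\mid n$. Let $C(x)$ count the Carmichael numbers up to $x$, and let $C(x;m,r)$ count those congruent to $r$ mod $m$. We write $\log_k$ for the $k$-fold logarithm.

Alford, Granville, and Pomerance \cite{AGP} proved that $C(x)>x^{2/7}$ for large $x$. The conjecture of Erd\H os \cite{E} that $C(x)=x^{1-o(1)}$ was recently settled by Kohlmeyer, Kruer, Howe, and Huffman \cite{KKHH}, and again by Granville \cite{G}, following the work of OpenAI \cite{O1,O2} on smooth shifted primes. Granville remarks that making \cite{O2} explicit would give an $o(1)$ of order $\log_5x/\log_4x$. In the other direction, Pomerance \cite{P} proved that
\begin{equation}\label{pom}
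C(x)\le x^{1-(1+o(1))\log_3x/\log_2x},
\end{equation}
and conjectured that equality holds.

After work of Banks and Pomerance \cite{BP} and Matom\"aki \cite{M}, Wright \cite{W} found infinitely many Carmichael numbers in every reduced residue class. Larsen \cite{L} then treated all classes. He showed that for fixed $r$ and $m$, either an elementary obstruction forces $C(x;m,r)=0$, or else $C(x;m,r)\ge x^{1/168-o(1)}$. In this paper we obtain the optimal exponent uniformly in the modulus, up to the square-root range familiar from the distribution of primes, and with a loss close to that in \eqref{pom}. The statements follow an outline of the method.

The construction of Erd\H os starts with an integer $L$ and many primes $p$ with $p-1\mid 2L$, and looks for products of these primes in a prescribed class. For a Carmichael number congruent to $r$ mod $m$, each prime factor must satisfy $(p-1,m)\mid r-1$. We therefore need smooth shifted primes for which $(p-1)/2$ is coprime to $m$, where $m$ is far larger than $p$. The theorems of \cite{O1,O2} do not provide this, and they concern a fixed degree of smoothness.

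We prove what is needed in Sections \ref{det} and \ref{fam}. The framework comes from \cite[Section 3]{O2}: Cauchy's inequality leads to a determinant equation, this equation is padded to form a graph on primitive vectors, and the minor arc part is bounded by a high moment after degenerate vertices are deleted. Such moments go back to Helfgott and Radziwi\l\l{} \cite{HR} and Pilatte \cite{Pi}. Our change is to let each edge exchange a growing number of small primes together with one much larger prime. Repeated primes can then be handled by the Efron--Stein decomposition \cite{ES}. The proof becomes short, and the saving improves from a power of $\log X$ to as much as $\exp(c\sqrt{\log X}/\log_2X)$.

The primes obtained in this way might lie in a proper subgroup modulo $mL$. As in \cite{G}, a large values estimate shows that few characters are responsible, and extra primes are used to correct them. We arrange that two extra primes suffice and that they create no new bad characters. A mean square argument then gives the square-root range. When $m$ is divisible by very many small primes, the determinant method has no primes to work with. For such $m$ we use two very large extra primes and, as in \cite{L}, apply the large sieve to the moduli which they introduce.

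Given a progression $r\pmod m$, let $\lambda$ be Carmichael's function and put
\[
g=(r,m),\qquad q=[m/g,\lambda(g)].
\]
Following \cite{L}, we call the progression \emph{Carmichael compatible} if all of the following hold:
\begin{itemize}
\item $(g,2\phi(g))=1$;
\item $(\lambda(g),m)\mid r-1$;
\item if $36\mid m$ and $r\equiv3\pmod{12}$, then $r/g\equiv\pm1\pmod{12}$.
\end{itemize}
Larsen shows that the other progressions contain no Carmichael numbers. Reduced classes are compatible, and have $g=1$ and $q=m$. In general, Korselt's criterion confines the Carmichael numbers in the progression to one class modulo $[m,\lambda(g)]=gq$. This gives the upper bound in our main theorem.

\begin{theorem}\label{main}
There is an absolute constant $C_0$ such that the following holds for all sufficiently large $x$. For $m\ge1$ put
\[
\eta=C_0\Big(\frac m{\phi(m)}\Big)^2\frac{(\log_3x)^4}{\log_2x}.
\]
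If $r\pmod m$ is Carmichael compatible and $gq^2\le x^{1-\eta}$, then
\[
\frac{x^{1-\eta}}{gq}\le C(x;m,r)\le\frac{2x}{gq}.
\]
\end{theorem}

For most classes we reach essentially the whole range of moduli.

\begin{theorem}\label{almost}
If $x$ is large and $m\le x^{1-\eta}$, then $C(x;m,r)\ge x^{1-\eta}/m$ for all but at most $mx^{-\eta/50}$ of the reduced classes $r\pmod m$.
\end{theorem}

We have $\eta=o(1)$ whenever $m/\phi(m)\ll(\log_2x)^{1/3}$. This includes all prime moduli, almost all moduli, and every $m\le\exp\exp((\log_2x)^{1/3})$. The next theorem applies to the remaining moduli as well.

\begin{theorem}\label{linnik}
For each $\epsilon>0$ there is $c>0$ such that, for large $x$, every Carmichael compatible progression with $m\le x^c$ satisfies $C(x;m,r)\ge x^{5/8-\epsilon}$.
\end{theorem}

Thus Linnik's theorem holds for Carmichael numbers: the least one in any compatible progression is $O(m^C)$, with $C$ absolute. If $m/\phi(m)\le(\log_2m)^{1/3}$, the least one is at most $gq^2m^{o(1)}\le m^{3+o(1)}$. It is then at most $m^{2+o(1)}$ in every reduced class, and at most $m^{1+o(1)}$ in almost every reduced class. In particular, each odd prime $p$ divides a Carmichael number of size at most $p^{3+o(1)}$.

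The primes for Theorems \ref{main} and \ref{almost} are supplied by the following proposition.

\begin{proposition}\label{supply}
Let $x$ be large, $m\le x$, $\eta\le1$, and $u=\lceil200/\eta\rceil$. There are an integer $L\le x^{1/(2u)}$ coprime to $6m$, a number $X_1$ with $(\log x)^u\le X_1\le\exp((\log_2x)^3)$, and a set $\cP$ of at least $X_1(\log x)^{-1/100}$ primes $p\le X_1$, all satisfying $p\equiv11\pmod{12}$ and $p-1\mid2L$.
\end{proposition}

We use one result of 2026 without proof: \emph{no Dirichlet $L$-function vanishes in $\Re s>7/8$}. This is due to OpenAI \cite{O3}, and also follows from the later proof of the Riemann hypothesis for these functions by Alp\"oge with Claude, for which see \cite{AC}. Theorem \ref{linnik} does not depend on it.

We do not prove Pomerance's conjecture, which would require lowering the power of $\log_3x$ in $\eta$ from $4$ to $1$ and finding the right constant. Nor have we been able to remove the factor $(m/\phi(m))^2$, or the exceptional classes in Theorem \ref{almost}.

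\section{Notation}
The letters $p$ and $\ell$ denote primes, and $n\sim N$ means $N<n\le2N$. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from a real number to the nearest integer. The functions $\mu,\Lambda,\omega,\tau,\tau_k$ have their usual meanings. The mean of $\chi$ over a finite set $S$ is $\E_S\chi$. Two characters are \emph{equivalent} if they are induced by the same primitive character. Implied constants are absolute unless stated otherwise. For Weil's bound, the large sieve, the mean value theorem for Dirichlet polynomials, the fundamental lemma, and Vaughan's identity, we refer to \cite{IK}.

It may help to have the main sizes in mind. The primes dividing $L$ are mostly near $y=\log x\,(\log_2x)^6$, and the primes dividing our Carmichael numbers are mostly near $X=y^u$. In the determinant sum an edge exchanges about $j\approx u\log_2X$ small primes and one prime near $Z$, where $\log Z$ is at most a small multiple of $\sqrt{\log X}$.

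\section{Primes and Characters}
\begin{lemma}\label{qrh}
Let $\chi$ be a character mod $f$, let $t$ be real, $T\ge2$, and $\mathfrak q=f(|t|+2)$. Then
\begin{align*}
\sum_{p\le T}\chi(p)&\ll T^{8/9}\log^2(2f)\qquad(\chi\ne\chi_0),\\
\sum_n\Lambda(n)\chi(n)n^{it}e^{-n/T}&=1_{\chi=\chi_0}\Gamma(1+it)T^{1+it}+O(T^{8/9}\log\mathfrak q),\\
\sum_{n\le T}\mu(n)\chi(n)n^{it}&\ll_\epsilon T^{8/9}\mathfrak q^\epsilon.
\end{align*}
\end{lemma}
\begin{proof}
Let $s=\sigma+it$ with $\sigma\ge0.88$. By the zero-free half-plane, the partial fraction expansion gives $L'/L(s,\chi)\ll\log\mathfrak q$ away from the pole, and Littlewood's three circles argument gives $1/L(s,\chi)\ll_\epsilon\mathfrak q^\epsilon$. Now move the usual Perron or Mellin integrals to $\sigma=0.88$.
\end{proof}

The next lemma is the Hal\'asz--Montgomery argument; compare \cite[(2.2)]{G}.

\begin{lemma}\label{large}
Let $T$ be large, $|c_p|\le1$, and $T^{-1/25}\le\epsilon\le1$. Let $\chi_1,\dots,\chi_I$ be characters mod $f$ and let $t_1,\dots,t_I$ be real, with $f,|t_k|\le\exp(T^{1/100})$. Assume that $|t_k-t_l|\ge1$ whenever $k\ne l$ and $\chi_k=\chi_l$. If $|\sum_{p\le T}c_p\chi_k(p)p^{it_k}|\ge\epsilon T$ for all $k$, then $I\ll\epsilon^{-2}$.
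\end{lemma}
\begin{proof}
For suitable $|\zeta_k|=1$, Cauchy's inequality and Lemma \ref{qrh} give
\[
(I\epsilon T)^2\ll T\sum_n\Lambda(n)e^{-n/T}\Big|\sum_k\zeta_k\chi_k(n)n^{it_k}\Big|^2\ll T(IT+I^2T^{9/10}).
\]
The last term is of smaller order than the left side.
\end{proof}

The final lemma of this section is needed only for Theorem \ref{linnik}, so we prove it by classical means.

\begin{lemma}\label{gall}
There is an absolute $\delta_0>0$ with the following property. If $Y$ is large, $6\mid M$, $M\le Y^{\delta_0}$, and $(c,M)=1$, then there are $\gg Y/(M\log Y)^2$ primes $p\sim Y$ with $p\equiv c\pmod M$ such that every prime factor of $p-1$ up to $Y^{\delta_0}$ divides $M$.
\end{lemma}
\begin{proof}
We use Gallagher's theorem in the form \cite[Lemmas 4.1 and 4.3]{MV}. For some absolute $c_1>0$ and $\exp(\sqrt{\log2Y})\le T\le Y^{c_1}$,
\[
\sum_{f\le T}\ \sideset{}{^*}\sum_{\chi\bmod f}\Big|\sum_{p\sim Y}\chi(p)\log p-\sum_{n\sim Y}\big(1_{\chi=1}-1_{\chi=\tilde\chi}n^{\beta-1}\big)\Big|\ll\Theta Ye^{-c_1\log Y/\log T}.
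\]
Here $\tilde\chi$ is the possible exceptional character, with conductor $\tilde f$ and zero $\beta$. If it exists then $\Theta=(1-\beta)\log T$ and $1/\tilde f\ll\Theta\ll1$. Otherwise $\Theta=1$.

Let $\Phi_0$ be the indicator of our congruence conditions, viewed on the units modulo $M$ times the product of the sifting primes. Its mean is $\kappa\gg1/(M\log Y)$. The fundamental lemma gives a minorant $\Phi(n)=1_{n\equiv c\,(M)}\sum_{d\mid n-1}\lambda_d$ of mean at least $0.9\kappa$, with $d\le Y^{s\delta_0}$ and $s$ absolute. Expand $\Phi$ in characters. Their conductors are at most $T=Y^{(s+1)\delta_0}$, and their coefficients are $O(\kappa)$.

If the conductor of $\chi$ divides $M$, then $|\hat\Phi(\chi)|=\hat\Phi(1)$. Otherwise it is divisible by a sifting prime $\ell\ge5$, so $|\hat\Phi_0(\chi)|\le\kappa/3$ and $|\hat\Phi(\chi)|\le\hat\Phi(1)/2$. Also $1-n^{\beta-1}\gg\Theta$ for $n\sim Y$. Hence, if $\delta_0$ is small, $\sum_{p\sim Y}\Phi(p)\log p$ is $\gg\kappa\Theta Y\gg\kappa Y/M$ when $\tilde f\mid M$, and is $\gg\kappa Y$ in all other cases.
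\end{proof}

\section{Estimating a Determinant Sum}\label{det}
The progression plays no part in this section or the next, so the letters $m$ and $q$ are free. Put $K=10^{20}$, let $c_0\le1/100$ be a sufficiently small positive absolute constant, and let $X$ be large. We are given an integer $j\ge400\log_2X$ and sets of primes $\mathcal S\subset((\log X)^K,P]$ and $\mathcal L\subset(Z,2Z]$ with
\begin{equation}\label{setup}
\frac12\le\sum_{p\in\mathcal S}\frac1p\le1,\qquad|\mathcal L|\ge\frac Z{\log^2Z},\qquad P^{K^2j}\le Z\le\exp(c_0\sqrt{\log X}).
\end{equation}
Let $\mathcal S_k$ be the set of products of $k$ distinct primes of $\mathcal S$, and put $\fe_k=\sum_{a\in\mathcal S_k}1/a$. Appending one prime at a time shows that
\begin{equation}\label{sym}
\fe_{k-1}/3\le k\fe_k\le\fe_{k-1}\qquad(1\le k\le\log^2X).
\end{equation}
An integer is \emph{rough} if it has no prime factor up to $Z^2$, and $\rho$ is the indicator function of the rough integers.

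\begin{proposition}\label{detprop}
Let $X^{1/100}\le N\le M$ and $MN\le X^2$. Let $\alpha,\alpha'$ be supported on rough $m\sim M$ and $\beta,\beta'$ on rough $n\sim N$, all bounded by $1$. Assume that $\alpha$ or $\beta$ equals $\mu\rho$ on its dyadic range. Put $\gamma=\alpha*\beta$ and $\gamma'=\alpha'*\beta'$. Let $j/2\le i\le j$, let $\mathcal A\subset\mathcal S_i\cap(A,2A]$, and put $H=AZ$. Then
\[
\Sigma:=\sum_{\substack{a,b\in\mathcal A\\(a,b)=1}}\ \sum_{\substack{\ell,\ell'\in\mathcal L\\\ell\ne\ell'}}\ \sum_{b\ell(w-1)=a\ell'(w'-1)}\gamma_w\gamma'_{w'}\ll MNH\frac{e^{-20j}}{i!^2}.
\]
\end{proposition}

The proof takes up the rest of the section. We first record the cancellation in $\mu\rho$.

\begin{lemma}\label{mob}
If $\chi$ has modulus at most $X$, $|t|\le X^3$, and $T\ge X^{1/100}$, then
\[
\sum_{n\le T}\mu(n)\rho(n)\chi(n)n^{it}\ll T^{1-1/(5\log Z)}\le TZ^{-2}.
\]
\end{lemma}
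\begin{proof}
The function $\mu\rho$ is the convolution of $\mu$ with the indicator of the $Z^2$-smooth numbers $d$. By Lemma \ref{qrh}, the terms with $d\le\sqrt T$ contribute $\ll\sum_d(T/d)^{9/10}\ll T^{0.95}$. By Rankin's trick with exponent $1/(2\log Z)$, the others contribute $\ll T^{1-1/(4\log Z)}\log Z$.
\end{proof}

Put $R=Z^{1/1000}$. We may assume that $\mathcal A$ is non-empty. Each of $A$, $\log X$, and $e^{20j}j!^2$ is then at most $P^j\le R^{1/1000}$, so an error $O(MNH/R)$ is acceptable. Let $\mathfrak M\subset\mathbb R/\Z$ consist of the points within $R/H$ of a fraction with denominator at most $R$, and let $\mathfrak m$ be its complement. Thus $|\mathfrak M|\le2R^3/H$. Fix a smooth even function $\psi$ with $1_{[-3,3]}\le\psi\le1_{[-4,4]}$. With $t=b\ell w-a\ell'w'$, the equation in $\Sigma$ is detected by
\[
\psi(t/H)\int_0^1e\big(\theta(t-b\ell+a\ell')\big)\,d\theta.
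\]
Splitting the integral gives $\Sigma=\Sigma_{\mathfrak M}+\Sigma_{\mathfrak m}$.

\begin{lemma}\label{major}
We have $\Sigma_{\mathfrak M}\ll MNH/R$.
\end{lemma}
\begin{proof}
Put $Y=ZMN$. Fix $a$, $b$, and $\theta=c/q+\theta_0$ with $q\le R$ and $|\theta_0|\le R/H$. It suffices to bound the sum over $\ell,\ell',w,w'$ by $O(YZR^{-4})$. Restoring the terms with $\ell=\ell'$ costs $O(Y\log^3X)$. Put $z=\ell w$ and $z'=\ell'w'$. Since $(z,q)=1$, we can write $e(cbz/q)$ as a combination of at most $R$ characters $\chi$ mod $q$, with coefficients bounded by $1$. It is therefore enough to prove that
\[
\Xi:=\sum_{z,z'}c_zc'_{z'}\Psi(bz-az')\ll YZR^{-5}.
\]
Here $\Psi(t)=\psi(t/H)e(\theta_0t)$ and $c_z=\chi(z)\sum_{\ell w=z}e(-\theta b\ell)\gamma_w$. Both $c$ and $c'$ are bounded by $\tau_3$ and supported on $(Y,8Y]$.

Let $\delta=R^{-7}Z/Y$ and $E(\xi)=\sum_{e^\xi<z\le e^{\xi+\delta}}c_z$. Each $z$ is paired with $O(Z)$ values of $z'$, and conversely. As $\Psi'\ll R/H$, we obtain
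\[
\Xi=\frac1\delta\int E(\xi)\sum_{z'}c'_{z'}\Psi(be^\xi-az')\,d\xi+O(YZR^{-6}\log^8X).
\]
The inner sum has $L^2(d\xi)$ norm $O(Z\log^4X)$. So it remains to show that $\int|E|^2\ll(\delta Y)^2R^{-12}$. By Plancherel's theorem,
\[
\int|E|^2\ll\int|D_1(t)D_2(t)|^2\min(\delta^2,t^{-2})\,dt,
\]
where $D_1(t)=\sum_{\ell\in\mathcal L}e(-\theta b\ell)\chi(\ell)\ell^{it}$ and $D_2(t)=\sum_w\gamma_w\chi(w)w^{it}$.

The mean value theorem gives $\int_{-T}^T|D_2|^2\ll(T+MN)MN\log^3X$. Thus the range $|t|>X^3$ is negligible, and the $t$ with $|D_1(t)|\le ZR^{-10}$ contribute $O((\delta Y)^2R^{-13}\log^3X)$. By Lemma \ref{large}, the remaining $t$ have measure $O(R^{20})$. For these, Lemma \ref{mob} gives $D_1D_2\ll YZ^{-2}$, which is more than enough.
\end{proof}

For the minor arcs we pad the equation. Put
\[
J=K^2j^2,\qquad\nu=\lceil\log Z\rceil,\qquad\Delta=(2J)^i/i!^2\ge1.
\]
By pigeonholing, some set $\mathcal D=\mathcal S_J\cap(D,2D]$ has $|\mathcal D|\ge D\fe_J/\log X$. Note that $D\le Z^j\le Z^\nu\le X^{2c_0^2}$. For $a,b\in\mathcal A$, at most $4jD\fe_{J-1}(\log X)^{-K}\le|\mathcal D|/2$ members of $\mathcal D$ share a factor with $ab$. Hence
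\[
\kappa_{a,b}=\frac{|\mathcal D|}{2\,\#\{d\in\mathcal D:(d,ab)=1\}}\le1.
\]
Let $\mathcal Q=\mathcal S_{J+i}\cap(AD,4AD]$. By \eqref{sym},
\begin{equation}\label{Qsize}
|\mathcal Q|\le4AD\fe_{J+i}\le4A|\mathcal D|J^{-i}\log X.
\end{equation}

A \emph{state} is a triple $\sigma=(v,Q,\ell)$, where $Q\in\mathcal Q$, $\ell\in\mathcal L$, and $v=(z,n)\in\Z^2$ is primitive with $n\sim N$ and $(n,Q\ell)=1$. Two states $\sigma,\sigma'$ are \emph{neighbours} if
\[
\ell\ne\ell',\qquad d:=(Q,Q')\in\mathcal D,\qquad b:=Q/d\in\mathcal A,\qquad a:=Q'/d\in\mathcal A,
\]
and $t:=\det(v,v')/d$ is an integer with $|t|\le4H$. They are \emph{exact} neighbours if also $t=b\ell-a\ell'$. For neighbours put
\[
\mathbf T(\sigma,\sigma')=\kappa_{a,b}\,\psi(t/H)\int_{\mathfrak m}e\big(\theta(t-b\ell+a\ell')\big)\,d\theta,
\]
and otherwise put $\mathbf T(\sigma,\sigma')=0$. This matrix is real and symmetric, and
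\begin{equation}\label{entries}
|\mathbf T(\sigma,\sigma')|\le\begin{cases}1&\text{for exact neighbours,}\\2R^3/H&\text{for other neighbours.}\end{cases}
\end{equation}
We will often use the fact that $v$ and $\det(v,v')$ determine $v'$, since they determine $n'$ mod $n$.

A state is \emph{bad} if some $w\in\Z^2$ has $|w_2|\le NH^{-3/4}$ and $\det(v,w)=Qk_1/k_2$, for integers $1\le k_1,k_2\le H^{1/4}$. Otherwise it is \emph{good}.

\begin{lemma}\label{geom}
\emph{(a)} For fixed $Q,Q'$, the submatrix of $\mathbf T$ on the good states with these labels has operator norm $O(HR^{-1}\log H)$.

Moreover, the neighbours $\sigma'$ of a good state $\sigma$ satisfy the following.

\emph{(b)} Given $a$, $b$, and $z'/n'$ mod $a$, there are $O(Z/A)$ exact neighbours.

\emph{(c)} Given $\ell'$ and $z'/n'$ mod $\ell'$, there is at most one exact neighbour.

\emph{(d)} Given $a$, $b$, $\ell'$, and $z'/n'$ mod $\ell'$, there are $O(A)$ neighbours.
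\end{lemma}
\begin{proof}
Let $\sigma$ be good and $d=Q/b$. Choose $v^*=(z^*,n^*)$ with $\det(v,v^*)=1$, and put $\xi=dn^*/n$. The vectors $w$ with $\det(v,w)=dk$ are $dkv^*-cv$ with $c\in\Z$, and these have $w_2=n(k\xi-c)$. Goodness therefore gives
\begin{equation}\label{dio}
\|k\xi\|>\tfrac12H^{-3/4}\qquad(1\le k\le H^{1/4}).
\end{equation}

(a) Let $\mathbf M_\theta$ be the matrix with entries $1_{t\in\Z}\psi(t/H)e(\theta t)$, indexed by the vectors $v,v'$ that occur. If $\ell=\ell'$ is allowed, Parseval's identity for the sums over $\ell$ and $\ell'$ bounds our norm by $\sup_{\mathfrak m}\|\mathbf M_\theta\|$. The part with $\ell=\ell'$ is block diagonal and obeys the same bound.

Sort the vectors by $z/n$ mod $d$, and by the position of $z/n$ among intervals of length $4dH/N^2$. Non-zero entries join vectors in the same class and in equal or adjacent intervals, so it suffices to treat one such block. Take a row $v$ of the block. All its vectors correspond to points of length $O(1)$ in the lattice $\{(k/H,k\xi-c):k,c\in\Z\}$. This lattice has covolume $1/H$, and by \eqref{dio} its non-zero vectors have length $\gg H^{-3/4}$. In a reduced basis our vectors thus have coordinates $|x_1|\le C_1$ and $|x_2|\le C_2$, where $C_1C_2\asymp H$ and $C_1,C_2\gg H^{1/4}$. Also $t=\pm(x_1x_2'-x_2x_1')$.

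On this box $(e(\theta't))$ is a tensor product of two matrices of the form $(e(\pm\theta'x_1x_2))$. If $|\theta'-c/q|\le q^{-2}$ with $(c,q)=1$, Vinogradov's bound for bilinear exponential sums shows that its norm is $\ll(H/q+H^{3/4}+q)\log2q$. If $\theta'$ is within $R/(2H)$ of $\mathfrak m$, Dirichlet's theorem supplies such a $q$ with $R<q\le2H/R$. Now insert $\psi(t/H)=\int\hat\psi(\zeta)e(\zeta t/H)\,d\zeta$, and use the trivial bound $O(H)$ for $|\zeta|>R/2$.

(b) Take two such neighbours. The determinants $\det(v,v_k')=Q\ell-da\ell_k'$ are congruent to the same unit mod $a$. Since $v_1'$ and $v_2'$ are proportional mod $a$, they are congruent mod $a$. The vector $w=(v_1'-v_2')/a$ then shows that $\|(\ell_2'-\ell_1')\xi\|\le1/A$. By \eqref{dio} and Dirichlet's theorem, $\xi$ is within $q^{-2}$ of a reduced fraction with denominator $q\in(H^{1/4},2H^{3/4}]$. So there are $\ll(Z/q+1)(q/A+1)\ll Z/A$ choices for $\ell_2'$, and each determines $v_2'$.

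(c) In the same way, two such neighbours have $v_1'\equiv v_2'\pmod{\ell'}$. Then $w=(v_1'-v_2')/\ell'$ has $|w_2|\le N/Z$ and
\[
\det(v,w)=Q_2'-Q_1'=Q\,\frac{a_2b_1-a_1b_2}{b_1b_2}.
\]
Since $4A^2\le H^{1/4}$, goodness forces $Q_1'=Q_2'$, and then $v_1'=v_2'$.

(d) Two such vectors have determinant divisible by $d\ell'$. Their slopes $z'/n'$ are thus $d\ell'/(4N^2)$-separated, and they lie in an interval of length $8dH/N^2$.
\end{proof}

Let $s=(s_p)_{p\in\mathcal S\cup\mathcal L}$, where the $s_p\in\Z/p\Z$ are independent and uniform. A state is \emph{active} if $z\equiv s_pn\pmod p$ for all $p\mid Q\ell$. Let $1_\sigma(s)$ indicate this event, which has probability $1/(Q\ell)$. Neighbours have $z/n\equiv z'/n'\pmod d$, so they are both active with probability $1/(dab\ell\ell')$. Let $\mathbf T_s$ be the restriction of $\mathbf T$ to the good active states, and let $\delta_\sigma$ be the unit vector at $\sigma$. We need $s=0$, but we first treat random $s$.

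\begin{lemma}\label{moment}
There is $\Theta\asymp\nu\sqrt\Delta$ such that $\E\|\mathbf T_s^\nu\delta_\sigma\|^2\le\Theta^{2\nu}/(Q\ell)$ for every state $\sigma$.
\end{lemma}
\begin{proof}
A function of $s$ has \emph{degree at most $\nu$} if it is a sum of functions which each depend on at most $\nu$ of the $s_\ell$ with $\ell\in\mathcal L$. Dependence on the coordinates in $\mathcal S$ is unrestricted. Such a function is an orthogonal sum $F=\sum F_I$ over $I\subset\mathcal L$ with $|I|\le\nu$, where $F_I$ has mean zero in $s_\ell$ for $\ell\in I$ and is independent of the other $s_\ell$. With $\|F\|^2=\E|F|^2$, it follows that
\begin{equation}\label{efron}
\sum_{\ell\in\mathcal L}\frac1\ell\sum_{c\bmod\ell}\big\|F|_{s_\ell=c}-F\big\|^2=2\sum_I|I|\,\|F_I\|^2\le2\nu\|F\|^2.
\end{equation}

Consider finitely supported families $F=(F_\sigma)$ indexed by good states, where $F_\sigma$ has degree at most $\nu$ and is independent of $s_p$ for $p\mid Q\ell$. Put $\|F\|_*^2=\sum_\sigma\|F_\sigma\|^2/(Q\ell)$. We claim that
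\begin{equation}\label{form}
\Big|\E\sum_{\sigma,\sigma'}\mathbf T(\sigma,\sigma')1_\sigma1_{\sigma'}F_\sigma G_{\sigma'}\Big|\le\Theta\|F\|_*\|G\|_*.
\end{equation}
This implies the lemma. Indeed, for a good state $\sigma_0$ and $k\le\nu$, the entries of $\mathbf T_s^k(1_{\sigma_0}\delta_{\sigma_0})$ have the form $1_\sigma G^{(k)}_\sigma$ for such a family, because each step raises the degree by at most one. Taking $F=G^{(k+1)}$ and $G=G^{(k)}$ gives $\|G^{(k+1)}\|_*\le\Theta\|G^{(k)}\|_*$.

To prove \eqref{form}, condition on both states being active. This substitutes $z'/n'$ for the coordinates of $F_\sigma$ at the primes dividing $a\ell'$. Write the result as $F^0+F^1$, where $F^0$ is obtained by substituting only at the primes dividing $a$. Define $G^0$ and $G^1$ symmetrically. The sum becomes
\[
\sum_{\sigma,\sigma'}\frac{\mathbf T(\sigma,\sigma')}{dab\ell\ell'}\,\E(F^0+F^1)(G^0+G^1).
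\]
For any function, the squared norms of its $a$ possible substitutions mod $a$ add up to $a$ times its squared norm. In particular,
\begin{equation}\label{subst}
\|F^0\|^2\le a\|F_\sigma\|^2,\qquad\|F^1\|^2\le a\big\|F_\sigma|_{s_{\ell'}=z'/n'}-F_\sigma\big\|^2.
\end{equation}

For the term $F^0G^0$, fix $Q$, $Q'$, $z/n$ mod $b$, and $z'/n'$ mod $a$. Then $F^0$ depends only on $\sigma$ and $G^0$ only on $\sigma'$. We apply Lemma \ref{geom}(a), which remains valid for vectors with entries in a Hilbert space. There are $O(A^2)$ pairs of residues, and each label is paired with $O(A^2)$ others. This term therefore contributes
\[
\ll A^4\cdot\frac{H\log H}R\cdot\frac{A\cdot DH}{DH^2}\|F\|_*\|G\|_*\ll\|F\|_*\|G\|_*.
\]

For the other terms, fix a good $\sigma$. Summing over its neighbours, we have
\begin{align*}
\sum_{\rm exact}\frac{\|F^0\|^2}{a\ell'}&\ll\Delta\|F_\sigma\|^2,&
\sum_{\rm exact}\frac{\|F^1\|^2}{a\ell'}&\ll\nu\|F_\sigma\|^2,\\
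\sum_{\rm all}\frac{\|F^0\|^2}{a\ell'}&\ll A^2H\|F_\sigma\|^2,&
\sum_{\rm all}\frac{\|F^1\|^2}{a\ell'}&\ll A^3\nu\|F_\sigma\|^2.
\end{align*}
For the first bound, Lemma \ref{geom}(b) and summation over the substitutions mod $a$ show that each pair $(a,b)$ gives $O(\|F_\sigma\|^2/A)$. There are at most $|\mathcal A|\binom{J+i}i\le2A\Delta$ pairs, since $b\mid Q$ and $|\mathcal A|\le2A/i!$. The lower left bound is immediate from \eqref{subst}. The two on the right follow from \eqref{efron}, \eqref{subst}, and Lemma \ref{geom}(c) and (d).

The same bounds hold for $G$. As $dab\ell\ell'=Q\ell\cdot a\ell'$, Cauchy's inequality and \eqref{entries} bound the three remaining terms by a constant times
\[
\Big(\sqrt{\nu\Delta}+\nu+\frac{R^3}H\big(\sqrt{A^5H\nu}+A^3\nu\big)\Big)\|F\|_*\|G\|_*.
\]
This proves \eqref{form}.
\end{proof}

Let $U=16DHM$, and let $\Omega$ be the set of states with $0<z\le U$.

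\begin{lemma}\label{transfer}
Let $k\le2\nu$. Let $\Phi$ be a function on walks $\sigma_0,\dots,\sigma_k$ of neighbouring states, with $|\Phi|\le1$. Suppose that it depends only on the labels $(Q_l,\ell_l)$, on the determinants $\det(v_l,v_{l'})$, and on which states are good. Then
\[
\sum_{\sigma_0\in\Omega}\ \sum_{\sigma_1,\dots,\sigma_k}\Phi\prod_{l=0}^k1_{\sigma_l}(s)
\]
differs at $s=0$ from its mean by $O(MN)$.
\end{lemma}
\begin{proof}
Activity implies $(n,Q\ell)=1$, so we may drop that condition on states. Complete $v_0$ to $\Gamma=\left(\begin{smallmatrix}z&z^*\\n&n^*\end{smallmatrix}\right)\in SL_2(\Z)$ with $0\le n^*<n$. Each step changes the slope by $O(DH/N^2)$, so $\det(v_0,v_l)\ll\nu DH$. The identity
\[
n_l\det(v_0,w)=n\det(v_l,w)+w_2\det(v_0,v_l)
\]
gives the same bound for any $w$ which could make $\sigma_l$ bad. All relevant vectors thus have the form $\Gamma\binom c{c'}$ with $c,c'\ll\nu DH$.

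Fix $n$. Cut the range of $n^*$ into $O((\nu DH)^2)$ intervals, on each of which every such $cn+c'n^*$ has a fixed position relative to $N$, $2N$, and $\pm NH^{-3/4}$. On one interval $I$, the list of walks written in the coordinates $(c,c')$ is independent of $\Gamma$, and so are the values of $\Phi$. The list has at most $|\mathcal Q||\mathcal L|H^{3k}=Z^{O(\nu)}$ members. For a given member, let $W=Z^{O(\nu)}$ be the product of the distinct primes in its labels, and regard $s$ as a residue mod $W$. Activity is then a condition on $\left(\begin{smallmatrix}1&-s\\0&1\end{smallmatrix}\right)\Gamma$ mod $W$.

Fix $\Gamma_0\in SL_2(\Z/W\Z)$ with lower left entry $n$. The pairs $(z,n^*)$ with $\Gamma\equiv\Gamma_0$ form a set $\mathcal E$ of classes mod $nW$. Multiplying $\Gamma_0$ on the left by $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ translates $\mathcal E$ by $(sn,0)$, and so preserves its size. With $W_1=(W,n)$, the set $\mathcal E$ is defined by fixing $z$ and $n^*$ mod $W/W_1$, fixing $z$ mod $W_1$, and requiring
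\[
zn^*\equiv1+nz_0^*\pmod{nW_1}.
\]
The right side is a unit. Up to a phase, the exponential sum over $\mathcal E$ at frequency $(h,h')$ is therefore an average of Kloosterman sums mod $nW_1$. By Weil's bound it is at most $\tau(nW)W\sqrt{n\,(h,h',n)}$. Completing sums, the number of points of $\mathcal E$ in $(0,U]\times I$ is
\[
|\mathcal E|\,\lfloor U\rfloor\,|I\cap\Z|/(nW)^2+O(W^2UN^{-1/3}).
\]
The main terms do not depend on $s$. Summed over $n$, $I$, the walks, and $\Gamma_0$, the errors total $Z^{O(\nu)}MN^{2/3}$. Since $Z^{O(\nu)}=X^{O(c_0^2)}$, this is $O(MN)$ if $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{detprop}]
In $\Sigma_{\mathfrak m}$ write $w=mn'$ and $w'=m'n$. If $(m,n)>1$ or $(m',n')>1$, then a rough number greater than $1$ divides $t$, so $t=0$. There are $O(HMN\log^{15}X)$ such terms. Each has size at most $2R^3/H$, because $b\ell\ne a\ell'$, so we may discard them.

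The states active at $s=0$ have $v=(Q\ell m,n)$. On these put $f_1(\sigma)=\alpha_m\beta'_n$ and $f_2(\sigma)=\alpha'_m\beta_n$. Both functions are supported in $\Omega$. Since $\det(v,v')/d=b\ell mn'-a\ell'm'n$, the remaining part of $\Sigma_{\mathfrak m}$ is
\begin{equation}\label{lift}
\frac2{|\mathcal D|}\sum_{\sigma,\sigma'}\mathbf T(\sigma,\sigma')f_1(\sigma)f_2(\sigma').
\end{equation}
Put $\mathcal V=|\mathcal Q|ZMN$. Then $\|f_1\|^2$, $\|f_2\|^2$, and $\sum_{\sigma\in\Omega}1/(Q\ell)$ are all $O(\mathcal V)$.

For given $Q$ and $n$, a bad state has $\|kn^*/n\|\le H^{-3/4}$ for one of at most $H^{1/2}$ positive integers $k\le DH$. This allows $O(NH^{-1/4})$ values of $n^*$ mod $n$. Hence the bad states of $\Omega$ have $\sum1/(Q\ell)\ll\mathcal VH^{-1/4}$. By \eqref{entries}, every state has $\sum_{\sigma'}|\mathbf T(\sigma,\sigma')|/(a\ell')\ll AR^3$. Lemma \ref{transfer} with $k=1$ now shows that bad states contribute $O(\mathcal V)$ to the sum in \eqref{lift}.

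The rest of that sum is at most $\|f_1\|\|\mathbf T_0f_2\|$. By the spectral theorem and H\"older's inequality, $\|\mathbf T_0f_2\|\le\|f_2\|^{1-1/\nu}\|\mathbf T_0^\nu f_2\|^{1/\nu}$. Distinct slopes are $1/(4N^2)$-separated, so the number of states within $\nu$ steps of a given one is $O(\nu DH|\mathcal Q||\mathcal L|)$, which is at most $(DH)^3$. Apply Cauchy's inequality, then Lemma \ref{transfer} to closed walks of length $2\nu$, and then Lemma \ref{moment}. This gives
\[
\|\mathbf T_0^\nu f_2\|^2\le(DH)^3\sum_{\sigma\in\Omega}\|\mathbf T_0^\nu\delta_\sigma\|^2\ll(DH)^3\Theta^{2\nu}\mathcal V.
\]
Since $DH\le Z^{j+2}$, we have $(DH)^{3/(2\nu)}\le e^{2j}$. By \eqref{Qsize}, the expression \eqref{lift} is therefore
\[
\ll\frac{\mathcal V}{|\mathcal D|}\nu\sqrt\Delta\,e^{2j}\ll MNH\frac{2^{i/2}e^{2j}\log^2X}{(Kj)^i\,i!}\le MNH\frac{e^{-20j}}{i!^2}.
\]
Together with Lemma \ref{major}, this proves the proposition.
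\end{proof}

\section{Producing Smooth Shifted Primes}\label{fam}
\begin{proposition}\label{shifted}
Let $X=y^u$ with $u\ge200$ an integer, let $j=\lceil2u\log_2X\rceil$, and assume \eqref{setup}. Let $q_1,\dots,q_u$ be independent uniformly random primes in $(y,2y]$. There is an integer $k\le Z^2$, composed of primes in $\mathcal S\cup\mathcal L$, such that $2kq_1\cdots q_u+1$ is prime with probability at least $1/\log X$.
\end{proposition}
\begin{proof}
Since $u\le\log Z$, the condition \eqref{setup} implies
\begin{equation}\label{Zy}
Z\le y^{c_0^2}.
\end{equation}
By \eqref{sym}, some set $\mathcal A=\mathcal S_j\cap(A,2A]$ has $|\mathcal A|\ge4^{-j}A/j!$. Put $H=AZ$. Choose $a\in\mathcal A$ and $\ell\in\mathcal L$ uniformly and independently, and set $\mathcal N=2a\ell q_1\cdots q_u+1$. Then $\log\mathcal N=(1+o(1))\log X$. The product $q_1\cdots q_u$ takes each value with probability at most $(2\log X)^u/X$, so proper prime powers are negligible. It is thus enough to show that $\E\,\rho(\mathcal N)\Lambda(\mathcal N)\ge1.3$. We use Vaughan's identity with $V=X^{1/100}$, which above $V$ reads
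\[
\Lambda=\mu_{\le V}*\log-\mu_{\le V}*\Lambda_{\le V}*1+\mu_{>V}*(\Lambda_{>V}*1).
\]

We begin with the first two terms. Condition on $a$, $\ell$, and $q_1$. By Lemma \ref{qrh}, non-principal characters of modulus at most $X$ satisfy $|\E\chi(q_l)|\le y^{-1/10}$. So if $d\le V^3$ is coprime to $2a\ell q_1$, then $d\mid\mathcal N$ with probability $(1+O(y^{-1/2}))/\phi(d)$. Apply the fundamental lemma with level $V$. For coefficients $|\lambda_d|\le\log X$ supported on rough $d\le V^2$, it gives
\[
\E\Big[\rho(\mathcal N)\sum_{d\mid\mathcal N}\lambda_d\ \Big|\ a,\ell,q_1\Big]=\prod_{\substack{p\le Z^2\\p\nmid2a\ell}}\Big(1-\frac1{p-1}\Big)\sum_d\frac{\lambda_d}d+O(\log^{-5}X).
\]
The error absorbs the $d$ divisible by $q_1$, and the replacement of $\phi(d)$ by $d$. The same formula holds with any $q_l$ in place of $q_1$.

The Dirichlet series of $\mu\rho$ is $\zeta(s)^{-1}\prod_{p\le Z^2}(1-p^{-s})^{-1}$. Lemma \ref{mob} and partial summation therefore give
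\[
\sum_{d\le V}\frac{\mu(d)\rho(d)}d\ll\frac1Z,\qquad-\sum_{d\le V}\frac{\mu(d)\rho(d)\log d}d=\prod_{p\le Z^2}\Big(1-\frac1p\Big)^{-1}+O\Big(\frac1Z\Big).
\]
Write $\log(\mathcal N/d)=\log(2a\ell)+\sum_l\log q_l-\log d+O(1/X)$. Only the part $-\log d$ produces a main term. The first two terms of the identity thus contribute at least
\[
2\prod_{p>2}\big(1-(p-1)^{-2}\big)+o(1)>1.31.
\]

After dyadic subdivision, the third term is a combination of $O(\log^2X)$ quantities $\E\gamma_{\mathcal N}$ with coefficients $O(\log X)$. Here $\gamma$ is real and as in Proposition \ref{detprop}, with $X\le MN\ll2^uHX$. By Cauchy's inequality,
\begin{equation}\label{cs}
|\E\gamma_{\mathcal N}|^2\le\frac{(2\log X)^u}{X|\mathcal A|^2|\mathcal L|^2}\sum_{a,b\in\mathcal A}\ \sum_{\ell,\ell'\in\mathcal L}\ \sum_{h\ge1}\gamma_{a\ell'h+1}\gamma_{b\ell h+1}.
\end{equation}
We claim that the multiple sum is $O(MNHe^{-18j}/j!^2)$.

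Shiu's theorem \cite{S} gives $\sum_{h\le4MN/H}\tau(a\ell'h+1)^2\ll MNH^{-1}\log^3X$, which also bounds the sum over $h$ in \eqref{cs}. This disposes of the terms with $\ell=\ell'$. The number of pairs $a,b$ with $\omega((a,b))=l$ is at most
\[
4A^2(\log X)^{-Kl}\fe_l\fe_{j-l}^2\le4A^2j^{-Kl}/j!^2,
\]
since $j^2\le\log X$. This disposes of the terms with $l>j/\log j$.

For the remaining terms fix $c=(a,b)\in\mathcal S_l$, and write $a=ca_1$ and $b=cb_1$. The pairs $(w,w')=(a\ell'h+1,b\ell h+1)$ are exactly the solutions of $b_1\ell(w-1)=a_1\ell'(w'-1)$ with $w'>1$ and $w'\equiv1\pmod c$. Detect the congruence by characters mod $c$, and absorb them into $\alpha'$ and $\beta'$. Proposition \ref{detprop}, with $A/c$ in place of $A$, bounds these terms by
\[
\ll\sum_{l\le j/\log j}\ \sum_{c\in\mathcal S_l}\frac{MNH}c\,\frac{e^{-20j}}{(j-l)!^2}\ll MNH\frac{e^{-18j}}{j!^2}.
\]
This proves the claim. Now \eqref{cs} gives $|\E\gamma_{\mathcal N}|^2\ll(4\log X)^u16^je^{-18j}\log^4Z\le e^{-10j}$, so the third term contributes $o(1)$.
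\end{proof}

\section{Choosing $L$}
\begin{proof}[Proof of Proposition \ref{supply}]
Put $y=\log x\,(\log_2x)^6$, $X=y^u$, and $j=\lceil2u\log_2X\rceil$. Then $u\le\frac12\log_2x$ and $\log X\le(\log_2x)^2$.

Let $\mathcal S$ consist of the primes in $((\log X)^K,P]$ not dividing $m$, where $P$ is the least number for which their reciprocal sum reaches $1/2$. Let $Z$ be the first number $2^lP^{K^2j}$, with $l\ge0$, for which $(Z,2Z]$ contains at least $Z/\log^2Z$ primes not dividing $m$. Let $\mathcal L$ be the set of these primes.

By minimality, the primes in $((\log X)^K,P]\cup(P^{K^2j},Z]$ not dividing $m$ have reciprocal sum $O(1)$. Mertens' theorem gives
\[
\frac{\log P}{K\log_2X}\cdot\frac{\log Z}{K^2j\log P}\ll\frac m{\phi(m)}.
\]
Hence $\log Z\ll(m/\phi(m))u(\log_3x)^2$, and so $(\log Z)^2/\log X\ll u\eta/C_0\ll1/C_0$. Thus \eqref{setup} holds if $C_0$ is large. Proposition \ref{shifted} supplies an integer $k\le Z^2$ coprime to $6m$.

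The probability that the $q_l$ are not distinct, or that one of them divides $m$, is $O((\log_2x)^{-4})$. Consider the $u$-element sets of primes in $(y,2y]$ not dividing $m$. A proportion at least $1/(2\log X)$ of them make $2kq_1\cdots q_u+1$ prime. By averaging, the same holds for the $u$-element subsets of some set of $n_0=\lfloor\log x/(\log_2x)^3\rfloor$ such primes. Let $L$ be $k$ times the product of these $n_0$ primes, and let $\cP$ be the resulting set of primes $2kq_1\cdots q_u+1$.

We have $L\le Z^2(2y)^{n_0}\le x^{1/(2u)}$. As $(L,6)=1$, all members of $\cP$ are $11$ mod $12$. They are at most $X_1=Z^3X$, and
\[
|\cP|\ge\frac{(n_0/u)^u}{2\log X}\ge X(\log_2x)^{-11u}\ge X_1Z^{-4}.
\]
Finally, $Z^4\le(\log x)^{1/100}$ by \eqref{Zy}.
\end{proof}

\section{Satisfying the Local Conditions}\label{local}
We return to a compatible progression $r\pmod m$. Let $L$ be any integer coprime to $6m$, and put $q^*=[12,q,L]$. The next lemma is a form of the analysis modulo $12$ in \cite[Section 9]{L}.

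\begin{lemma}\label{twelve}
There are $\iota\in\{5,7,11\}$ and a reduced class $a$ mod $q^*$, with $a\equiv\pm\iota\pmod{12}$, having the following property. If $n'\equiv a\pmod{q^*}$, then $gn'\equiv r\pmod m$, and $gn'\equiv1$ modulo each of $\lambda(g)$, $L$, and $(\iota-1,12)$.
\end{lemma}
\begin{proof}
By the first two compatibility conditions, the congruences $a\equiv r/g\pmod{m/g}$ and $ga\equiv1\pmod{[\lambda(g),L]}$ define a reduced class mod $[q,L]$. If it has a lift which is $\pm1$ mod $12$, take that lift and $\iota=11$.

Otherwise $12\mid q$ and $a\equiv\pm5\pmod{12}$. We may take $\iota=5$ if $ga\equiv1\pmod4$, and $\iota=7$ if $ga\equiv1\pmod3$. Suppose that neither holds. Then neither $3$ nor $4$ divides $\lambda(g)$. So $12\mid m/g$, and each prime factor of $g$ is $3$ or is $11$ mod $12$. If $3\nmid g$, then $ga\equiv\pm5\pmod{12}$, contrary to our supposition. If $3\mid g$, then $36\mid m$ and $r\equiv3\pmod{12}$, while $r/g\equiv\pm5\pmod{12}$. This contradicts compatibility.
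\end{proof}

Let $M$ be a multiple of $72gq^*$. Call a unit mod $M$ \emph{sifted} if it is not $1$ modulo any prime $\ell\ge5$ dividing $M$. Call a pair $(c_1,c_2)$ of sifted units \emph{suitable} if $c_1\equiv\iota\pmod{72}$ and $c_2\equiv11\pmod{12}$. If $c$ is a unit with $c\equiv-\iota\pmod{12}$, the Chinese remainder theorem shows that $(c_1,c/c_1)$ is suitable for a proportion at least
\begin{equation}\label{split}
\frac1{24}\prod_{\ell\mid M,\ \ell\ge5}\Big(1-\frac2{\ell-1}\Big)\gg(\log_2M)^{-2}
\end{equation}
of the units $c_1$.

Suppose that $(p_1,p_2)$ is a suitable pair of distinct primes in $(Y,2Y]$. Then $p_1-1=(\iota-1,12)k_1$ and $p_2-1=2k_2$, where $k^*=[k_1,k_2]\le Y^2$ is coprime to $Mp_1p_2$. Let $b$ be a product of distinct primes $p\nmid Mp_1p_2$ with $p-1\mid2L$. By Lemma \ref{twelve} and Korselt's criterion, $gp_1p_2b$ is a Carmichael number congruent to $r$ mod $m$ provided that
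\begin{equation}\label{target}
p_1p_2b\equiv a\pmod{q^*},\qquad gp_1p_2b\equiv1\pmod{k^*}.
\end{equation}

\section{Removing the Exceptional Characters}
Assume the hypotheses of Theorem \ref{main} or Theorem \ref{almost}, and take $u,L,X_1,\cP$ from Proposition \ref{supply}. The next lemma deals with all moduli up to $x^2$ at once. This is what allows us to choose $p_1$ and $p_2$ afterwards.

\begin{lemma}\label{structure}
There are a multiple $M$ of $72gq^*$ with $\log M\le\log^2x$, a group $B$ of $O((\log x)^{1/25})$ characters mod $M$, and a set $\cP'\subset\cP$ of at least $X_1(\log x)^{-1/50}$ primes not dividing $M$, with the following properties. Each member of $B$ is constant on $\cP'$. Each character $\chi$ of modulus at most $x^2$ which is not equivalent to a member of $B$ satisfies
\[
|\E_{\cP'}\chi|\le1-(\log x)^{-1/5}.
\]
\end{lemma}
\begin{proof}
Start with $M=72gq^*$, the trivial group, and the primes of $\cP$ not dividing $M$. Suppose that a character of modulus $f\le x^2$, not equivalent to a member of $B$, takes a single non-zero value on at least $90\%$ of $\cP'$. Then replace $M$ by $Mf$, adjoin the character to $B$, and shrink $\cP'$ to that level set.

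After $l\le\frac1{20}\log_2x$ steps we have $|\cP'|\ge\frac12(0.9)^l|\cP|\ge X_1(\log x)^{-1/50}$. Lemma \ref{large} then gives
\[
2^l\le|B|\ll(0.9)^{-2l}(\log x)^{1/50}.
\]
This forces $l\le0.042\log_2x+O(1)$. So the process stops within the stated range, and the size bounds hold.

Suppose that $\chi$ violates the last assertion. Then $\E_{\cP'}|\chi-\zeta|^2\le2(\log x)^{-1/5}$ for some $|\zeta|=1$. Hence $|\E_{\cP'}\chi^l|\ge1/2$ for all $1\le l\le(\log x)^{1/20}$. By Lemma \ref{large}, only $O((\log x)^{1/25})$ characters to a given modulus have so large a mean. The order of $\chi$ is therefore at most $(\log x)^{1/20}$, and its values are $(\log x)^{-1/20}$-separated. Chebyshev's inequality shows that $\chi$ takes one value on almost all of $\cP'$. The process could then have continued, which is a contradiction.
\end{proof}

Put $Y=\exp((\log_2x)^4)$ and $G=(\Z/M\Z)^\times$, and let $B^\perp\subset G$ be the common kernel of $B$.

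\begin{lemma}\label{aux}
There is a set of at most $48|B|$ primes in $(Y,2Y]$ which, for every $c\in G$ with $c\equiv-\iota\pmod{12}$, contains a suitable pair of distinct primes with $p_1p_2\in cB^\perp$. The set does not depend on $\iota$.
\end{lemma}
\begin{proof}
Divide $G$ into at most $24|B|$ cells, according to the class mod $72$ and the coset of $B^\perp$. Call a cell \emph{heavy} if it has at least $|G|/\log x$ sifted elements. We show that each heavy cell contains two sifted primes from $(Y,2Y]$.

Let $l$ be the least odd integer above $\log_2x$. Let $\Phi(n)=\sum\mu(d)$, summed over $d\mid(n-1,M)$ with $(d,6)=1$ and $\omega(d)\le l$. By Bonferroni's inequalities, $\Phi$ is a minorant for the sifted elements. Its mean error on $G$ is at most
\[
\frac1{(l+1)!}\Big(\sum_{\ell\mid M}\frac1{\ell-1}\Big)^{l+1}\le\frac1{\log^2x}.
\]
So $\Phi$ times the indicator of a heavy cell has mean at least $1/(2\log x)$. This product is a signed sum of at most $\exp(3(\log_2x)^2)$ indicators of cosets, and the character expansion of each has $\ell^1$ norm $1$. By Lemma \ref{qrh}, its mean over the primes in $(Y,2Y]$ is at least $1/(3\log x)$, as required.

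Choose two such primes in each heavy cell. The sifted elements of the other cells form a proportion at most $24|B|/\log x$ of $G$. By \eqref{split}, some suitable pair $(c_1,c/c_1)$ has both entries in heavy cells. Distinct chosen primes from those cells give the required pair.
\end{proof}

\section{Counting Products in a Residue Class}
\begin{proof}[Proof of Theorems \ref{main} and \ref{almost}]
Let $t$ be the largest integer with $4gY^2X_1^t\le x$ and $(-1)^ta\equiv-\iota\pmod{12}$. Then $X_1^t\ge x^{1-1/u}/g$ and $\sqrt{\log x}\le t\le\log x$. Fix $p_0\in\cP'$, and lift $a$ to $G$. Lemma \ref{aux} gives a suitable pair with $p_1p_2p_0^t\in aB^\perp$. The conditions \eqref{target} specify one reduced class $b_0$ modulo
\[
f=q^*k^*\le qx^{1/u}.
\]

Discard from $\cP'$ the primes dividing $f$, and distribute the others independently at random among $t$ sets $\cP_1,\dots,\cP_t$. By Hoeffding's inequality and a union bound, we can arrange that $\sum_{\cP_l}\chi=t^{-1}\sum_{\cP'}\chi+O(X_1^{2/3})$ for all $l$ and all $\chi$ mod $f$. Thus
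\[
|\cP_l|\ge X_1/\log^2x\ge X_1^{1-2/u},\qquad\E_{\cP_l}\chi=\E_{\cP'}\chi+O(X_1^{-1/4}).
\]
Consider the products $b$ of one prime from each $\cP_l$. The proportion of them congruent to $b_0$ mod $f$ is
\begin{equation}\label{orth}
\frac1{\phi(f)}\sum_{\chi\bmod f}\overline{\chi(b_0)}\,\Pi(\chi),\qquad\Pi(\chi)=\prod_{l=1}^t\E_{\cP_l}\chi.
\end{equation}
If the sum over $\chi$ is at least $1/2$, we obtain at least $X_1^{t(1-2/u)}/(2f)\ge x^{1-\eta}/(gq)$ Carmichael numbers up to $x$ in the progression. We divide the characters into three kinds.

The first kind consists of those equivalent to a member of $B$, and includes the principal character. Such a character has conductor dividing $(f,M)=q^*$. By the choice of $p_1$ and $p_2$, its term is exactly $1$.

The second kind consists of the other characters with $|\E_{\cP'}\chi|\ge X_1^{-1/30}$. Lemma \ref{large} shows that there are at most $X_1$ of these. By Lemma \ref{structure} they contribute at most $X_1(1-\frac12(\log x)^{-1/5})^t=o(1)$.

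The remaining characters satisfy $|\E_{\cP_l}\chi|\le X_1^{-1/40}$ for all $l$. Call their contribution $\mathcal E(b_0)$. Let $t_1$ be the largest integer with $X_1^{t_1}\le f$. Products formed from $t_1$ of the sets are distinct mod $f$. So for any set $I$ of $t_1$ indices,
\begin{equation}\label{ltwo}
\sum_{\chi\bmod f}\ \prod_{l\in I}|\E_{\cP_l}\chi|^2=\frac{\phi(f)}{\prod_{l\in I}|\cP_l|}\le x^{3/u}.
\end{equation}

In Theorem \ref{main} we have $X_1^{t-2t_1}\ge x^{1-1/u}/(gf^2)\ge x^{197/u}$. Use Cauchy's inequality and \eqref{ltwo} on two disjoint sets of indices, and the pointwise bound on the other indices. This gives
\[
|\mathcal E(b_0)|\le x^{3/u}x^{-197/(40u)}=o(1),
\]
and Theorem \ref{main} follows.

In Theorem \ref{almost} we have $g=1$ and $X_1^{t-t_1}\ge x^{198/u}$. The objects in Lemmas \ref{structure} and \ref{aux} do not depend on $r$, so at most $\log x$ triples $(p_1,p_2,t)$ occur. Fix one partition for each triple. Parseval's identity and \eqref{ltwo} give
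\[
\sum_{b_0\bmod f}|\mathcal E(b_0)|^2\le fx^{3/u}x^{-198/(20u)}\le mx^{-5.9/u}.
\]
For a given triple, distinct classes $r$ give distinct $b_0$. Hence $|\mathcal E(b_0)|\le1/4$ for all but at most $16mx^{-5.9/u}\log x\le mx^{-\eta/50}$ reduced classes $r$.
\end{proof}

\section{Treating Arbitrary Moduli}
A sequence is \emph{triply well-factorable of level $Q$} if, whenever $Q=Q_1Q_2Q_3$ with $Q_l\ge1$, it is a convolution of three sequences bounded by $1$ and supported on $[1,Q_l]$ respectively. Pascadi \cite[Theorem 1.3]{Pa} proved that every such sequence $(\lambda_d)$ of level $Q\le T^{5/8-\epsilon}$ satisfies
\begin{equation}\label{pas}
\sum_d\lambda_d\Big(\pi(T;d,1)-\frac{\pi(T)}{\phi(d)}\Big)\ll_{\epsilon,A}\frac T{\log^AT}\qquad\text{for every }A>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{linnik}]
Fix $\epsilon<10^{-3}$ and an integer $u$ which is large in terms of $\epsilon$. Implied constants may now depend on both. Put
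\[
y=\log x\,(\log_2x)^6,\qquad X_1=y^{u/(5/8-\epsilon)}.
\]
Choose $u$ disjoint sets, each consisting of $\lfloor\log x/(\log_2x)^3\rfloor$ primes in $(y,2y]$ not dividing $m$. Let $\mathcal D$ be the set of products of one prime from each. Then $\sum_{d\in\mathcal D}1/d\ge(\log y)^{-10u}$.

We count pairs $(d,p)$ with $d\in\mathcal D$, $p\le X_1$, $d\mid p-1$, and $(p-1)/2$ coprime to $6m$. Remove the odd primes $\ell\le y$ dividing $3m$ by a lower bound sieve of level $y^s$, with $s$ absolute. Impose $4\nmid p-1$ by subtraction. The resulting weight on the moduli is a convolution of sequences bounded by $1$, involving disjoint sets of primes, each supported on $[1,y^s]$. Grouping them greedily shows that it is triply well-factorable of level $4y^{3s}(2y)^u\le X_1^{5/8-\epsilon/2}$. The primes $\ell>y$ dividing $m$ remove $O(X_1d^{-1}(\log y)^{-6})$ values of $p$ for each $d$. So \eqref{pas} gives $\gg X_1(\log y)^{-2}\sum_d1/d$ pairs.

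As in \cite{AGP}, we pigeonhole on $k=(p-1)/(2d)\le X_1/y^u$. One value of $k$ gives a set $\cP$ of at least $y^{u-1}$ primes, all $11$ mod $12$. Let $L$ be $k$ times the product of the chosen primes in $(y,2y]$. Then $L=x^{o(1)}$, $(L,6m)=1$, and $p-1\mid2L$ for all $p\in\cP$.

Take $a$ and $\iota$ from Lemma \ref{twelve}, and put $M=72gq^*\le x^{3c}$. Let $Y=x^\epsilon$ and $w=Y^{\delta_0}$, with $\delta_0$ as in Lemma \ref{gall}. Let $N_0=X_1^t$, where $t$ is the largest even integer with $N_0\le w^{1/10}$. We choose $c$ so small that $M\le N_0^\epsilon$. Let $I=O(1)$ be the largest integer with $4gY^2X_1N_0^I\le x$, so that $N_0^I\ge x^{1-3\epsilon}$.

Discard from $\cP$ the divisors of $M$, and set aside one prime $p_0$. From the rest choose $It$ disjoint subsets, each with at least $y^{u-2}$ elements. Take these $t$ at a time, form the products of one prime from each, and keep only the most popular class mod $M$. This yields sets $S_1,\dots,S_I$ of square-free integers up to $N_0$, built from disjoint sets of primes. Each $S_l$ lies in one class mod $M$, which is $1$ mod $12$, and
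\[
|S_l|\ge N_0^{5/8-3\epsilon}\ge N_0^{0.6}.
\]

Call $f\in(w,Y^2]$ \emph{exceptional} if some primitive $\chi$ mod $f$ has $\prod_l|\E_{S_l}\chi|>Y^{-3}$. Given $F\in[w,Y^2]$, choose $N=N_0^\nu$ with $F^2\le N\le F^{2.1}$. Multiply the $S_l$ together in blocks of $\nu$, obtaining $\lfloor I/\nu\rfloor$ sets $S\subset[1,N]$ with $|S|\ge N^{0.6}$. Since $N^{\lfloor I/\nu\rfloor}\ge x^{0.9}$, a character making $f$ exceptional has $|\E_S\chi|\ge N^{-1/100}$ for some block. The large sieve gives
\[
\sum_{f\le F}\ \sideset{}{^*}\sum_{\chi\bmod f}|\E_S\chi|^2\le\frac{2N}{|S|}\le2N^{0.4}.
\]
So there are $O(N^{0.42})=O(F^{0.89})$ exceptional $f\le F$. It follows that $\sum\tau(f)/f\ll w^{-1/10}$, summed over all exceptional $f$. Hence only $O(Y^2w^{-1/10})$ pairs of primes $p_1,p_2\sim Y$ have $(p_1-1)(p_2-1)$ divisible by an exceptional number.

Choose $b_0\in\{1,p_0\}$ with $a/b_0\equiv-\iota\pmod{12}$. The products $b=b_0b_1\cdots b_I$ with $b_l\in S_l$ all lie in one class mod $M$. By \eqref{split}, there is a suitable pair of classes with $c_1c_2b\equiv a\pmod{q^*}$. Lemma \ref{gall} provides $\gg Y^2/(M\log Y)^4$ pairs of distinct primes $p_1,p_2\sim Y$ in these classes for which $k^*$ has no prime factor up to $w$. As $M\le w^{1/10^4}$, we can choose such a pair for which $k^*$ has no exceptional divisor.

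Every non-principal character mod $k^*$ then has mean at most $Y^{-3}$ in absolute value over the products $b$. So a proportion at least $1/(2Y^2)$ of them satisfy \eqref{target}. Each gives a Carmichael number $gp_1p_2b\le x$ in the progression, and therefore
\[
C(x;m,r)\ge\frac{(N_0^I)^{5/8-3\epsilon}}{2Y^2}\ge x^{5/8-7\epsilon}.
\]
Replacing $\epsilon$ by $\epsilon/7$ completes the proof.
\end{proof}

\end{document}
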